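# A short proof of the invariance principle for random fields under $L^1$-projective conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuny, Dedecker and Merlevède proved a weak invariance principle for stationary random fields with commuting filtrations under $L^1$-projective conditions. We give a short proof, under the same hypotheses and in every dimension. Their Rosenthal inequality is replaced by an elementary maximal inequality based on the identity $a+b=\max(a,b)+\min(a,b)$. Tightness follows from one application of this inequality. Their central limit theorem is also reproved.

## 1. Introduction

### 1.1 The theorem

Let $T_1,\dots,T_d$ be commuting invertible measure-preserving maps of a probability space, and write $T^i=T_1^{i_1}\cdots T_d^{i_d}$. Order $\mathbb Z^d$ coordinatewise, and let $\mathbb N=\{0,1,\dots\}$. Let $\mathcal F_i=T^{-i}\mathcal F_0$ be a *commuting filtration*: it is increasing, and the operators $E_i=E(\cdot\mid\mathcal F_i)$ satisfy $E_iE_j=E_{i\wedge j}$.

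Throughout, $f\in L^2$ is centered and $\mathcal F_0$-measurable, and we exclude the trivial case $f=0$. Put
$$X_i=f\circ T^i,\qquad [0,n)=\prod_{\ell}\{0,\dots,n_\ell-1\},\qquad S_n(f)=\sum_{i\in[0,n)}X_i .$$
Write $|n|=n_1\cdots n_d$ and $|i|_\infty=\max_\ell|i_\ell|$. Let $W_n(f)\in C([0,1]^d)$ equal $|n|^{-1/2}S_k(f)$ at the grid point $(k_\ell/n_\ell)_\ell$, and be affine in each coordinate on each cell of the grid.

Let $Q$ be the generalized inverse of $t\mapsto P(|f|>t)$, let $G$ be the inverse of $v\mapsto\int_0^vQ$, and set
$$H(y)=\int_0^yQ\circ G(u)\,du,$$
the integrand being zero beyond $\|f\|_1$. Finally, put $\varphi_M(y)=(y\wedge M)\vee(-M)$ and $E_0^\circ Z=E_0Z-EZ$. For a nonincreasing sequence $\theta:\mathbb N\to[0,\infty)$ and $M>0$, consider the condition that, for all $i,j\in\mathbb N^d$,
$$\|E_0^\circ\varphi_M(X_i)\|_1\le\theta(|i|_\infty),\qquad
\big\|E_0^\circ\big(\varphi_M(X_i)\varphi_M(X_j)\big)\big\|_1\le M\theta(|i\wedge j|_\infty).\tag{$P_M$}$$

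**Theorem 1** (Cuny–Dedecker–Merlevède [CDM, Theorem 12]). *Suppose that some $T_\ell$ is ergodic and that one of the following holds.*

* **(A)** *For some $M_0$, $|f|\le M_0$ and $(P_{M_0})$ holds, and $\sum_k(k+1)^{d-1}\theta(k)<\infty$.*
* **(B)** *$(P_M)$ holds for all $M>0$, and $\sum_k(k+1)^{d-1}H(\theta(k))<\infty$.*

*Then, as $\min_\ell n_\ell\to\infty$, $W_n(f)$ converges in law in $C([0,1]^d)$ to $\sigma W$, where $W$ is the standard Brownian sheet and $\sigma^2=\sum_{i\in\mathbb Z^d}E(X_0X_i)$.*

### 1.2 Previous work

For $d=1$ the result follows from [DR] and [DD]. For fields with commuting filtrations, invariance principles under $L^2$ criteria are due to Volný and Wang [VW] and to Giraudo [G].

The only proof of Theorem 1 known to me is that of [CDM]; numbers and comparisons refer to the arXiv version. The difficulty is tightness. Their argument, written out for $d=2$, has three parts.

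1. They prove a Rosenthal inequality for fields (Theorem 17). It rests on the one-dimensional inequality of Merlevède and Peligrad [MP], a dyadic maximal inequality, and a long recursion for conditional moments (Propositions 18 and 20, Lemma 21).
2. They split the maximum of the partial sums into a grid term, strip terms and a remainder. The strips are handled by the Rosenthal inequality, and thin rectangles form a separate case.
3. They treat the grid term by an orthomartingale–coboundary decomposition, a uniform integrability result from [VW], and a further blocking argument.

### 1.3 What is new

The contribution of this paper is the proof of tightness.

* Lemma 2 replaces the Rosenthal inequality. It holds for any adapted field in $L^3$, stationary or not, and involves only conditional first moments. Its proof uses the inequalities of Hölder, Minkowski and Doob.
* Since stationarity is not needed, we can modify the field once and apply Lemma 2 to the whole rectangle. The grid–strip decomposition, the thin case, the coboundaries and the uniform integrability argument all disappear.
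* The resulting tail bound, Proposition 5, is stronger than [CDM, Proposition 16]. It gives $O(\lambda^{-3})$ instead of $o(\lambda^{-2})$, and it requires only $|n|\to\infty$.

Several ideas are borrowed. Truncation, projected block sums, the exponent $3$, and the two ways of bounding a product in Lemma 4 come from [CDM]. Dyadic induction and the use of Doob's inequality in Lemma 2 follow [MP]. Minima of adjacent increments are a classical tool for tightness [B, BW]. Lemma 3 is a form of the covariance inequality of [DD]. Section 5 streamlines the approximation argument of [CDM], using a seminorm as in [ZW]. Everything we need from these sources is proved below.

Beyond textbook facts we quote one result. It serves only to identify the limit, exactly as in [CDM]. Call $m\in L^2$ an *orthomartingale difference* if it is $\mathcal F_0$-measurable and $E_{-e_\ell}m=0$ for each unit coordinate vector $e_\ell$.

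**Theorem V** (Volný [V1, V2], Cuny–Dedecker–Volný [CDV]; see also [G, §1.3]). *If some $T_\ell$ is ergodic and $m$ is an orthomartingale difference, then the finite-dimensional laws of $W_n(m)$ converge to those of $\|m\|_2W$ as $\min_\ell n_\ell\to\infty$.*

### 1.4 Half-space operators

Let $E^\ell_t$ be the conditional expectation given $\mathcal F^\ell_t=\bigvee_{i:\,i_\ell\le t}\mathcal F_i$. By martingale convergence, it is the strong limit of $E_i$ when $i_\ell=t$ and the other coordinates tend to $+\infty$. Hence all the operators $E^\ell_t$ commute, and
$$E_i=E^1_{i_1}\cdots E^d_{i_d}.$$
In particular, each of them preserves $\mathcal F_i$-measurability and $\mathcal F^\ell_t$-measurability. By stationarity, for integrable $\mathcal F_0$-measurable $g$ and $k\ge0$,
$$\|E^\ell_{i_\ell-k}(g\circ T^i)\|_1=\|E^\ell_{-k}g\|_1=\|E_0(g\circ T_\ell^k)\|_1.\tag{1}$$

## 2. A maximal inequality

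The box $R=c+[0,w)$ has *corner* $c(R)=c$ and *shape* $w$. Suppose that each $n_\ell$ belongs to $\{1,2,4,\dots\}$. Sums over $w$ will run over the shapes $w\le n$ with coordinates in the same set. Let $\mathcal D_w$ be the partition of $[0,n)$ into boxes of shape $w$. For any field $(Y_i)$, write $Y_A=\sum_{i\in A}Y_i$.

**Lemma 2.** *Let $Y_i\in L^3$ be $\mathcal F_i$-measurable for $i\in[0,n)$. Then*
$$\Big\|\max_{k\le n}|Y_{[0,k)}|\Big\|_3^{1/3}\le5^d\sum_wh(w),\qquad\text{where}\quad h(w)=\Big(\sum_{R\in\mathcal D_w}\big\|E_{c(R)}|Y_R|\big\|_3^3\Big)^{1/9}.$$

*Proof.* For $J\subset\{1,\dots,d\}$, put $E^J_R=\prod_{\ell\in J}E^\ell_{c_\ell(R)}$. Define $h_J$ like $h$, with $E^J_R$ in place of $E_{c(R)}$. Thus $h=h_{\{1,\dots,d\}}$.

*Step 1: doubling.* Let $\ell\notin J$, $J'=J\cup\{\ell\}$ and $w_\ell<n_\ell$. Let $w^+$ be $w$ with its $\ell$-th coordinate doubled. Split each $R\in\mathcal D_{w^+}$ into its lower and upper halves $R',R''\in\mathcal D_w$, and put
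$$a_R=E^J_{R'}|Y_{R'}|,\qquad b_R=E^J_{R''}|Y_{R''}|.$$
Since $\ell\notin J$, we have $E^J_R=E^J_{R'}=E^J_{R''}$, so
$$E^J_R|Y_R|\le a_R+b_R=(a_R\vee b_R)+(a_R\wedge b_R).$$
For the maxima,
$$\sum_RE(a_R\vee b_R)^3\le\sum_RE(a_R^3+b_R^3)=h_J(w)^9.$$
For the minima, let $t=c_\ell(R'')$. Then $a_R$ is $\mathcal F^\ell_t$-measurable and $E^\ell_tb_R=E^{J'}_{R''}|Y_{R''}|$. By Hölder's inequality,
$$\sum_RE(a_R\wedge b_R)^3\le\sum_RE(a_R^2b_R)=\sum_RE\big(a_R^2\,E^{J'}_{R''}|Y_{R''}|\big)\le h_J(w)^6h_{J'}(w)^3.$$
Minkowski's inequality now gives $h_J(w^+)^3\le h_J(w)^3+h_J(w)^2h_{J'}(w)$, and therefore
$$h_J(w^+)\le h_J(w)+h_{J'}(w).$$

When $w_\ell=1$, adaptedness gives $h_J(w)=h_{J'}(w)$. So for every $w$, telescoping gives $h_J(w)\le2\sum_vh_{J'}(v)$, where $v$ runs over the shapes that agree with $w$ outside coordinate $\ell$. Adding the coordinates outside $J$ one at a time, we obtain
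$$h_J(w)\le2^d\sum_{v:\ v=w\text{ on }J}h(v).\tag{2}$$

*Step 2: the maximum.* Let $J(w)=\{\ell:w_\ell<n_\ell\}$ and
$$Z=\sum_w\max_{R\in\mathcal D_w}E_R^{J(w)}|Y_R|.$$
Fix $k$ with $1\le k_\ell\le n_\ell$ for all $\ell$. By the binary expansion of $n_\ell-k_\ell$, the interval $[k_\ell,n_\ell)$ is a disjoint union of dyadic intervals of distinct lengths, all less than $n_\ell$.

Multiplying the identities $\mathbf 1_{[0,k_\ell)}=\mathbf 1_{[0,n_\ell)}-\mathbf 1_{[k_\ell,n_\ell)}$ therefore expresses $Y_{[0,k)}$ as a sum of terms $\pm Y_R$, with at most one $R$ from each $\mathcal D_w$. Each such $R$ has $c_\ell(R)\ge k_\ell$ for $\ell\in J(w)$, so $E_k=E_kE_R^{J(w)}$. It follows that
$$|Y_{[0,k)}|=|E_kY_{[0,k)}|\le E_kZ=E^1_{k_1}\cdots E^d_{k_d}Z.$$

Applying Doob's inequality once in each coordinate gives $\|\max_kE_kZ\|_3\le(3/2)^d\|Z\|_3$. Also $\|Z\|_3\le\sum_wh_{J(w)}(w)^3$, so by (2),
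$$\|Z\|_3^{1/3}\le\sum_wh_{J(w)}(w)\le4^d\sum_vh(v).$$
Indeed, a given $v$ arises only from the at most $2^d$ shapes with $w_\ell\in\{v_\ell,n_\ell\}$ for all $\ell$. Since $4(3/2)^{1/3}<5$, the lemma follows. ∎

## 3. Products of two variables

Put $\tau(t)=E\big[|f|(|f|-t)_+\big]$, which decreases to $0$ as $t\to\infty$. The substitution $u=\int_0^vQ$ shows that $\tau(t)=\int_0^\infty(Q\circ G(u)-t)_+\,du$. Hence $H(y)\le ty+\tau(t)$. Since $Q\circ G$ is nonincreasing, equality holds at $t=Q\circ G(y)$ when $y>0$. Thus
$$H(y)=\inf_{t>0}\,\{ty+\tau(t)\}.\tag{3}$$
The function $H$ is continuous, nondecreasing, concave, and positive on $(0,\infty)$.

Call $Z$ *dominated* if $E\psi(|Z|)\le E\psi(|f|)$ for every nondecreasing convex $\psi\ge0$. The variables $X_i$ and $\varphi_M(X_i)$ are dominated. By Jensen's inequality, domination is preserved by averages and by conditional expectations.

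**Lemma 3.** *If $Z$ and $Z'$ are dominated, then $E\big[|Z'|(|Z|-t)_+\big]\le\tau(t)$ for $t>0$, and $E|ZZ'|\le H(\|Z'\|_1)$.*

*Proof.* Use $|Z'|\le t+(|Z'|-t)_+$ and the Cauchy–Schwarz inequality. They bound the first expectation by $tE(|f|-t)_++E(|f|-t)_+^2=\tau(t)$. Hence $E|ZZ'|\le t\|Z'\|_1+\tau(t)$, and (3) applies. ∎

Until the end of Section 4, assume (A) or (B). In case (A) we always take $M=M_0$; in case (B), $M>0$ is arbitrary. Constants $C$ depend only on $d$, $f$, $\theta$ and, in case (A), $M_0$.

Set $\beta(k)=H(\theta(k))$. Concavity gives $\theta\le C\beta$, and in case (A) formula (3) gives $\beta\le M_0\theta$. So in both cases $\beta$ is nonincreasing and $\sum_k(k+1)^{d-1}\beta(k)<\infty$. Consequently
$$\sum_{i\in\mathbb Z^d}\beta(|i|_\infty)<\infty,\qquad k^d\beta(k)\to0.\tag{4}$$

Put $\mu=E\varphi_M(f)$ and $\xi_i=\varphi_M(X_i)-\mu$. Then $|\xi_i|\le2M$ and $\xi_i/2$ is dominated. By (1) and $(P_M)$,
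$$\|E^\ell_{i_\ell-k}\,\xi_i\|_1\le\theta(k)\qquad(k\ge0).\tag{5}$$

**Lemma 4.** *For $i,j\in\mathbb N^d$,*
$$\|E_0(\xi_i\xi_j)\|_{3/2}\le C\beta(|i-j|_\infty)+CM^{2/3}\prod_\ell(1+i_\ell)^{-2/3}.$$

*Proof.* Let $\Delta=E_0^\circ(\xi_i\xi_j)$. We bound $\|\Delta\|_1$ in two ways. First,
$$\|E_0(\xi_i\xi_j)\|_1\le4\beta(|i-j|_\infty).\tag{6}$$
To see this, assume by symmetry that $j_\ell-i_\ell=|i-j|_\infty$ for some $\ell$. Then $E_0(\xi_i\xi_j)=E_0(\xi_i\,E^\ell_{i_\ell}\xi_j)$, and Lemma 3 and (5) apply.

Second, with $k=|i\wedge j|_\infty$,
$$\|\Delta\|_1\le C\beta(k).\tag{7}$$
In case (A) this follows directly from $(P_{M_0})$. In case (B), we have for every $t>0$
$$\big\|E_0^\circ\big(\varphi_M(X_i)\varphi_M(X_j)\big)\big\|_1\le t\theta(k)+4\tau(t).$$
For $t\ge M$ this follows from $(P_M)$. For $t<M$ it follows from $(P_t)$, Lemma 3 and the inequality
$$|\varphi_M(y)\varphi_M(z)-\varphi_t(y)\varphi_t(z)|\le|y|(|z|-t)_++|z|(|y|-t)_+.$$
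By (3), the norm is thus at most $4\beta(k)$. Centering the two factors adds at most $2|\mu|\theta(k)\le2\|f\|_1\theta(k)$, which proves (7).

Since $|i|_\infty\le|i-j|_\infty+|i\wedge j|_\infty$, the bounds (6), (7) and (4) give
$$\|\Delta\|_1\le C(1+|i|_\infty)^{-d}\le C\prod_\ell(1+i_\ell)^{-1}.$$
As $|\Delta|\le8M^2$, we have $E|\Delta|^{3/2}\le3M\|\Delta\|_1$. Finally, $E_0(\xi_i\xi_j)=E(\xi_i\xi_j)+\Delta$, and (6) bounds $|E(\xi_i\xi_j)|$. ∎

## 4. Tightness

Write $S_n^*=\max_{0\le k\le n}|S_k(f)|$.

**Proposition 5.** *Under (A) or (B), for every $\lambda>0$,*
$$\limsup_{|n|\to\infty}P\big(S_n^*>\lambda|n|^{1/2}\big)\le C\lambda^{-3}.$$

*Proof.* Rounding each $n_\ell$ up to a power of two multiplies $|n|$ by at most $2^d$. So we may assume that the $n_\ell$ are powers of two. Put $x=|n|^{1/2}$ and fix $\varepsilon>0$.

*Step 1: parameters.* We claim that for all large $x$ one can choose $M$ and an integer $q\ge1$ such that
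$$Mq^d\le x,\qquad x\,\theta(q)\le\varepsilon,\qquad x\,E(|f|-M)_+\le\varepsilon.\tag{8}$$
In case (A), take $q=\lfloor(x/M_0)^{1/d}\rfloor$ and use (4).

In case (B), let $q$ be the least positive integer with $x\theta(q)\le\varepsilon$, and let $M=x/q^d$. Then $xE(|f|-M)_+\le q^d\tau(M)$, so it suffices to show that $q^d\tau(M)\to0$ as $x\to\infty$. This is clear if $q$ stays bounded. Otherwise $q\to\infty$, since $q$ is nondecreasing in $x$. By (3), $H(y)\ge\min\{My,\tau(M)\}$. Taking $y=\theta(q-1)>\varepsilon/x$ gives
$$\min\{\varepsilon,\,q^d\tau(M)\}\le q^d\beta(q-1)\to0,$$
which proves the claim.

*Step 2: removing the distant past.* Tile $\mathbb Z^d$ by the cubes $B=qb+[0,q)^d$, $b\in\mathbb Z^d$. For $i\in B$, set
$$Y_i=\Pi_B\,\xi_i,\qquad\text{where}\quad\Pi_B=\prod_\ell\big(I-E^\ell_{c_\ell(B)-q}\big).$$
Each $Y_i$ is bounded and $\mathcal F_i$-measurable. Expanding $\Pi_B$ and using (5) gives $\|\xi_i-Y_i\|_1\le2^d\theta(q)$. Since $f$ is centered, $\|X_i-\xi_i\|_1\le2E(|f|-M)_+$. By (8),
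$$\sum_{i\in[0,n)}\|X_i-Y_i\|_1\le C\varepsilon x.\tag{9}$$

*Step 3: one box.* Let $R$ be a box with corner $c$ and shape $w$. For the cubes $B$ that meet $R$, put $D_B=Y_{B\cap R}=\Pi_B\,\xi_{B\cap R}$.

Suppose that two such cubes satisfy $c_\ell(B')\ge c_\ell(B)+2q$ for some $\ell$, and let $t=c_\ell(B')-q$. Then $t\ge c_\ell$, the variable $D_B$ is $\mathcal F^\ell_t$-measurable, and $E^\ell_tD_{B'}=0$. So $E_c(D_BD_{B'})=0$. Only equal or neighbouring cubes therefore contribute to $E_c(Y_R^2)$, and
$$(E_c|Y_R|)^2\le E_c(Y_R^2)\le3^d\sum_BE_c(D_B^2).$$

The operator $\Pi_B$ is a signed sum of $2^d$ products $K$ of conditional expectations. By Jensen's inequality, $D_B^2\le2^d\sum_KK(\xi_{B\cap R}^2)$. Each $K$ is a contraction that commutes with $E_c$. Hence
$$\big\|E_c|Y_R|\big\|_3^2\le12^d\sum_B\big\|E_c(\xi_{B\cap R}^2)\big\|_{3/2}\le12^d\sum_B\sum_{i,j\in B\cap R}\|E_c(\xi_i\xi_j)\|_{3/2}.$$

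Each $i\in R$ is paired here with at most $\prod_\ell(w_\ell\wedge q)$ indices $j$. Translate by $-c$ and apply Lemma 4. Using (4) and $\sum_{s=1}^rs^{-2/3}\le3r^{1/3}$, we get
$$\big\|E_c|Y_R|\big\|_3^2\le C|w|+CM^{2/3}|w|^{1/3}\prod_\ell(w_\ell\wedge q).\tag{10}$$

*Step 4: summing over shapes.* Raise (10) to the power $3/2$, sum over the $x^2/|w|$ boxes of $\mathcal D_w$, and use $M\le x/q^d$. In the notation of Lemma 2, this gives
$$h(w)^9\le Cx^3\left[\prod_\ell\Big(\frac{w_\ell}{n_\ell}\Big)^{1/2}+\prod_\ell\min\Big\{\frac{w_\ell}q,\Big(\frac q{w_\ell}\Big)^{1/2}\Big\}\right].$$
Take ninth roots and sum over the powers of two $w_\ell\le n_\ell$. All the sums are geometric, so $\sum_wh(w)\le Cx^{1/3}$, uniformly in $q$. Lemma 2 yields
$$\Big\|\max_{k\le n}|Y_{[0,k)}|\Big\|_3\le Cx.$$
Together with (9) and Markov's inequality, this gives $P(S_n^*>\lambda x)\le C\lambda^{-3}+C\varepsilon/\lambda$ for all large $x$. Since $C$ does not depend on $\varepsilon$, the proposition follows. ∎

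**Tightness of $W_n(f)$.** Fix $\delta\in(0,1)$ and a direction $\ell$. Let $n'$ be $n$ with $n_\ell$ replaced by $r=\lceil\delta n_\ell\rceil$. The translates of $[0,n')$ by $are_\ell$, for integers $0\le a<\lceil 1/\delta\rceil$, cover $[0,n)$.

Suppose that $s,t\in[0,1]^d$ differ only in coordinate $\ell$, and by at most $\delta$. After rescaling, they lie in the same slab or in adjacent slabs. Comparing with the lower faces of these slabs gives
$$|n|^{1/2}\,|W_n(f)(s)-W_n(f)(t)|\le3\max_aS^*_{n'}\circ T_\ell^{ar}.$$
For large $n_\ell$ we have $|n'|\le2\delta|n|$. By stationarity and Proposition 5, for every $\eta>0$,
$$\limsup_{\min n\to\infty}P\Big(3\max_aS^*_{n'}\circ T_\ell^{ar}>\eta|n|^{1/2}\Big)\le\frac C\delta\Big(\frac{\sqrt\delta}\eta\Big)^3.$$
The right side tends to $0$ with $\delta$. Summing over $\ell$ controls the modulus of continuity of $W_n(f)$, and $W_n(f)(0)=0$. So $W_n(f)$ is tight in $C([0,1]^d)$ along every sequence with $\min_\ell n_\ell\to\infty$.

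## 5. Finite-dimensional laws

This part needs only a one-point condition. Put $\gamma_\ell(k)=\|E_0X_{ke_\ell}\|_1$, and assume
$$\sum_{i\in\mathbb Z^d}H\big(\min_\ell\gamma_\ell(|i_\ell|)\big)<\infty.\tag{11}$$
This is equivalent to the summability hypothesis of [CDM, Theorem 1]. Under (A) or (B) we have $\gamma_\ell\le\theta$ (let $M\to\infty$ in case (B)), so (11) follows from (4).

Define the subadditive functional
$$N(g)=\limsup_{\min n\to\infty}|n|^{-1/2}\|S_n(g)\|_2.$$

**Proposition 6.** *Under (11), the series defining $\sigma^2$ converges absolutely, and there is an orthomartingale difference $m$ with $N(f-m)=0$ and $\|m\|_2^2=\sigma^2$.*

*Proof.* Let $g=\big(\prod_{\ell\in J}E^\ell_{-q}\big)f$, where $q\ge1$ and $J\subset\{1,\dots,d\}$. This variable is dominated and $\mathcal F_0$-measurable. By (1), $\|E^\ell_{-k}g\|_1\le\|g\|_1\wedge\gamma_\ell(k)$ for every $\ell$.

The quantity $E(g\cdot g\circ T^i)$ is even in $i$, and equals $E\big(g\,E^\ell_0(g\circ T^i)\big)$ for every $\ell$. So Lemma 3 and (1) give
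$$N(g)^2\le\sum_{i\in\mathbb Z^d}|E(g\cdot g\circ T^i)|\le\sum_{i\in\mathbb Z^d}H\big(\|g\|_1\wedge\min_\ell\gamma_\ell(|i_\ell|)\big).\tag{12}$$
For $J=\emptyset$, this shows that the covariances of $f$ are absolutely summable. Hence $\|S_n(f)\|_2^2/|n|\to\sigma^2$.

The term $i=qe_\ell$ of (11) is $H(\gamma_\ell(q))$, so $\gamma_\ell(q)\to0$ as $q\to\infty$. For $J\ne\emptyset$ we thus have $\|g\|_1\to0$, and dominated convergence in (12) gives $N(g)\to0$. Consequently
$$N(f-f_q)\to0,\qquad\text{where}\quad f_q=\prod_\ell(I-E^\ell_{-q})f.$$

The orthomartingale differences form the range of the orthogonal projection $\pi=\prod_\ell(E^\ell_0-E^\ell_{-1})$ of $L^2$. If $u$ is one of them, its translates are orthogonal. So $N(u)=\|u\|_2$, and $N(u-u\circ T^{-j})=0$ for each $j$. Telescoping in each coordinate gives
$$f_q=\sum_{j\in[0,q)^d}(\pi X_j)\circ T^{-j}.$$
Hence $m_q=\sum_{j\in[0,q)^d}\pi X_j$ satisfies $N(f_q-m_q)=0$, and so $N(f-m_q)\to0$.

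Since $\|m_q-m_r\|_2\le N(f-m_q)+N(f-m_r)$, the sequence $(m_q)$ converges in $L^2$ to an orthomartingale difference $m$. Then $N(f-m)\le N(f-m_q)+\|m_q-m\|_2\to0$. Finally, $\|m\|_2^2=N(m)^2=N(f)^2=\sigma^2$. ∎

**End of the proof of Theorem 1.** For $t\in(0,1]^d$, the variable $W_n(f-m)(t)$ is a convex combination of variables $|n|^{-1/2}S_k(f-m)$ with $\lfloor n_\ell t_\ell\rfloor\le k_\ell\le n_\ell$. By Proposition 6, it tends to $0$ in $L^2$. If some $t_\ell=0$, it vanishes.

By Theorem V, the finite-dimensional laws of $W_n(f)$ therefore converge to those of $\sigma W$. Tightness was proved in Section 4. ∎

The convergence of finite-dimensional laws used only (11) and the ergodicity of one $T_\ell$. Proposition 6 and the case $t=(1,\dots,1)$ thus also prove the central limit theorem [CDM, Theorem 1] in full.
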